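\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\sigs}{\mathbf{s}}
\newcommand{\sigt}{\mathbf{t}}
\newcommand{\osigs}{\mathbf{s}_{-i}}
\newcommand{\allocs}{\mathbf{x}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\PbD}{\textsc{Det}\xspace}
\newcommand{\PbC}{\textsc{Cst}\xspace}
\newcommand{\PbV}{\textsc{Val}\xspace}

\title{Short Proofs for the Complexity of Auctions with Interdependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loiseau, Mauras and Xu [2026] asked how hard it is to compute the truthful
auction with the best approximation ratio when values are interdependent. They
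gave a quasilinear algorithm for two agents, and proved that with four agents the
best deterministic ratio is NP-hard to approximate within any constant.

We give a one-page proof of the hardness theorem. It reduces from hypergraph
2-coloring, spends a single triple of signals on each edge, and turns a coloring
into a mechanism through a majority vote. The same proof gives hardness for three
agents with general (non-monotone) values, a case that had been left open. We also
give a short proof of the two-agent theorem, by writing the optimal mechanisms in
closed form.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\paragraph{Auctions with interdependence.}
In the model of Milgrom and Weber \cite{MW82}, each of $n$ agents privately observes
a signal $s_i\in[k]$, and her value for a good is a public function of all $n$
signals. A truthful auction must keep selecting a winner whose own signal changes in
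a way that raises her value. This can rule out the efficient allocation.

For example, let Alice and Bob bid for a painting, with values
$v_1=s_1+100(s_2-1)$ and $v_2=s_2+100(s_1-1)$, where $s_1,s_2\in\{1,2\}$. We would
like Alice to win at the profile $(1,2)$ and Bob to win at $(2,1)$. But the first
choice forces Alice to win at $(2,2)$, and the second forces Bob to win there too.
We call this a \emph{collision}.

\paragraph{Computing the best auction.}
Loiseau, Mauras and Xu \cite{LMX26} take the table of values as input, and look for
the truthful rule with the best worst-case approximation ratio. Their problem has
three versions: \PbV (randomized, allocating a good), \PbC (randomized, allocating a
chore) and \PbD (deterministic). The first two are linear programs. The third is easy
with two agents and NP-hard with four, and they ask what happens with three.

\paragraph{Main contributions.}
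\begin{itemize}
\item We give a simpler proof that \PbD is NP-hard. The reduction of
\cite[Section~5.2]{LMX26} uses a cycle for each variable, three intersecting cycles
for each clause, and a connector for each literal. These must be placed in the grid of
profiles so that no unintended collision occurs. Our reduction has no clause cycles,
no connectors and no placement step. A satisfiable instance comes with an explicit
rule on the whole grid, whose truthfulness is immediate.
\item We give a simpler proof of the two-agent theorem. The proof in
\cite[Section~4.2.2]{LMX26} contracts strongly connected components, computes the
optimal ratio, and analyzes greedy algorithms by induction. We use one identity,
which makes it possible to optimize at each profile separately.
\end{itemize}

\subsection{Our Results}

Let $N=nk^nb$ be the size of the input, where each value or cost is a rational number
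written with at most $b$ bits. The first statement is the two-agent theorem of
\cite{LMX26}.

\begin{restatable}{theorem}{thmtwo}\label{thm:two}
With two agents, each of \PbV, \PbC and \PbD has an $O(N\log N)$-time algorithm.
\end{restatable}

Our main result concerns the gap problem $(1,\beta)$-\PbD, in which one must tell
whether the optimal deterministic ratio equals $1$ or exceeds $\beta$.

\begin{restatable}{theorem}{thmhard}\label{thm:hard}
For all fixed $\beta>1$ and $n\geq 3$, the problem $(1,\beta)$-\PbD with $n$ agents is
NP-hard. For $n\geq4$, this holds even if every value is strictly increasing (every
cost strictly decreasing) in every signal.
\end{restatable}

The case $n=4$, with increasing values, is the hardness theorem of \cite{LMX26}. The
case $n=3$ is new to our knowledge, and answers their question in their general model.
Our three-agent instances are not monotone, and we do not settle the case of three
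agents with increasing values. We do not revisit their results on binary signals,
linear programming or query complexity.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|l|}
\hline
Agents & Result & Proof in \cite{LMX26} & Proof here\\
\hline
$2$ & \PbV, \PbC, \PbD in $O(N\log N)$ & conflict pairs, greedy algorithms & closed form\\
$3$ & \PbD NP-hard, general values & left open & majority vote\\
$4$ & \PbD NP-hard, increasing values & layout of three gadget types & majority vote\\
\hline
\end{tabular}
\caption{The results and their proofs.}
\end{table}

\subsection{Related Works}

Truthfulness with interdependent values was characterized by Roughgarden and
Talgam-Cohen \cite{RT16}, building on Myerson \cite{Mye81}. Much of the later work
bounds the approximation ratio over a class of valuations, such as approximately
single-crossing ones \cite{EFFG18} or those that are submodular over signals (SOS)
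\cite{EFFGK19}. Recently, Feldman \cite{Fel26} proved that the tight universally
truthful ratio for SOS valuations is $3$. Her lower bound, which is not computational,
also uses collisions among three agents arranged in a cycle.

The closest work is \cite{LMX26}. Besides the problems, our reduction keeps three of
its ideas: storing a bit in a cycle of monotonicity constraints, using a fourth agent
to absorb leftover profiles, and scaling values exponentially to make them increasing.
For two agents we use its constraint graph, and the ratios we obtain are those given by
its conflict pairs. Earlier, Papadimitriou and Pierrakos \cite{PP11} used collisions of
axis-parallel segments to prove hardness for three bidders in a different problem,
revenue maximization with correlated private values.

Some ideas come from outside auction theory. Majority nomination with a default winner
is an \emph{impartial} rule in the sense of Holzman and Moulin \cite{HM13}. The link
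between three-way voting cycles and the not-all-equal predicate is familiar from
Kalai's treatment of Arrow's theorem \cite{Kal02}. Finally, the randomized two-agent
problems are instances of weighted $L_\infty$ isotonic regression with $0/1$ data, and
our closed form specializes the classical solution of that problem; see
\cite[Section~2]{Sto15}. We prove directly what we need from these sources.

\subsection{Organization}

Section~\ref{sec:model} sets up the model and Section~\ref{sec:ideas} explains the two
ideas. Theorem~\ref{thm:two} is proved in Section~\ref{sec:upper} and
Theorem~\ref{thm:hard} in Section~\ref{sec:lower}. The two proofs are independent.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model and Preliminaries}\label{sec:model}

We use the model of \cite{LMX26}. A \emph{profile} is a vector $\sigs\in[k]^n$, and
$\osigs$ is this vector without its $i$-th entry. Agent $i$ has a value $v_i(\sigs)>0$
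for a good, or a cost $c_i(\sigs)>0$ for a chore. For a chore we write $v_i:=1/c_i$. An
\emph{allocation rule} $\allocs$ selects agent $i$ with probability $x_i(\sigs)$, where
$\sum_i x_i(\sigs)=1$. It is \emph{deterministic} if all probabilities are $0$ or $1$,
and then the selected agent \emph{wins} at $\sigs$.

\subsection{Truthfulness}

An agent's utility is her expected value (or minus her expected cost), less her net
payment. A rule is \emph{truthful} if there are payments under which, whenever the
others report their true signals, reporting her own maximizes her utility and makes it
nonnegative. The following characterization is known \cite{RT16,LMX26}; we include a
proof for completeness.

\begin{lemma}
An allocation rule is truthful if and only if, for all $i$, $\osigs$ and $t,t'\in[k]$,
\begin{equation}\label{eq:mono}
v_i(t,\osigs)<v_i(t',\osigs)\quad\Longrightarrow\quad x_i(t,\osigs)\leq x_i(t',\osigs).
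\end{equation}
\end{lemma}
\begin{proof}
Fix $i$ and $\osigs$ and drop them from the notation. For a chore, read $-c$ for $v$,
which orders the signals in the same way. Adding the incentive constraints between $t$
and $t'$ gives $(v(t')-v(t))(x(t')-x(t))\geq0$, hence \eqref{eq:mono}. Conversely, let
$\tau(\theta):=\min\{v(t): x(t)\geq\theta\}$, and charge
$\int_0^{x(t')}\tau(\theta)\,d\theta$ for the report $t'$. With true signal $t$, the
utility is $\int_0^{x(t')}(v(t)-\tau(\theta))\,d\theta$. The integrand is nonnegative for
$\theta\leq x(t)$ by definition, and nonpositive for $\theta>x(t)$ by \eqref{eq:mono}.
So $t'=t$ is optimal and gives nonnegative utility.
\end{proof}

\subsection{Approximation Ratio and Problems}

Let $\rho_i(\sigs):=v_i(\sigs)/\max_j v_j(\sigs)$. The ratios of a rule for a good and
for a chore are
\[
R_V(\allocs):=\max_{\sigs}\frac{1}{\sum_i x_i(\sigs)\rho_i(\sigs)},
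\qquad
R_C(\allocs):=\max_{\sigs}\sum_i\frac{x_i(\sigs)}{\rho_i(\sigs)}.
\]
The problems \PbV and \PbC ask for a truthful rule minimizing $R_V$ and $R_C$
respectively. The two ratios agree on deterministic rules, and \PbD asks for a
deterministic truthful rule minimizing their common value. Writing $R_D^*$ for this
minimum, $(1,\beta)$-\PbD is the problem of distinguishing $R_D^*=1$ from
$R_D^*>\beta$. Running times refer to a random-access machine, on which operations on
indices take constant time and operations on values are charged their bit cost.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Ideas of Our Techniques}\label{sec:ideas}

\subsection{Charging for Consequences}

With two agents, selecting an agent at one profile commits us to selecting her at
certain other profiles. We charge the choice the largest loss among all these
commitments. This does not change the worst-case loss of a truthful rule. After the
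change, the rule that is best at each profile separately is itself truthful, so it is
optimal.

\subsection{Hardness from a Majority Vote}

Seat three agents around a table, and let each one vote for her left or right neighbor
according to her signal. An agent is elected if both of the others vote for her, so her
own signal has no effect on whether she is elected. Someone is elected exactly when the
three directions are \emph{not all equal}. Hence a not-all-equal constraint needs only
one triple of signals, at which we insist that someone be elected. It remains to make
every truthful rule of ratio $1$ behave enough like a vote. Six triples per variable
suffice for this.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algorithms and Upper Bounds}\label{sec:upper}

Let $n=2$, and describe a rule by $x:=x_1=1-x_2$. Draw an arc $\sigs\to\sigt$ if
$s_2=t_2$ and $v_1(\sigs)<v_1(\sigt)$, or if $s_1=t_1$ and $v_2(\sigs)>v_2(\sigt)$. Write
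$\sigs\preceq\sigt$ if there is a path, possibly empty, from $\sigs$ to $\sigt$. By
\eqref{eq:mono}, a rule is truthful exactly when $x$ is nondecreasing along $\preceq$.

Define the losses $\ell_i:=1-\rho_i$ for \PbV and \PbD, and $\ell_i:=1/\rho_i-1$ for
\PbC. Let
\[
P(\sigs):=\max_{\sigt\succeq\sigs}\ell_1(\sigt),
\qquad
Q(\sigs):=\max_{\sigt\preceq\sigs}\ell_2(\sigt).
\]

\begin{lemma}\label{lem:closed}
The rule $x=Q/(P+Q)$, with $0/0:=0$, is an optimal solution of \PbV or \PbC, according
to the losses used. The rule $x=\ind{Q>P}$ is an optimal solution of \PbD.
\end{lemma}
\begin{proof}
Along $\preceq$, the function $P$ is nonincreasing and $Q$ is nondecreasing, so both
rules are truthful.

Let $\Lambda(x)$ be the maximum of $x\ell_1+(1-x)\ell_2$ over all profiles. The ratio of
$x$ is $1/(1-\Lambda(x))$ for \PbV and \PbD, and $1+\Lambda(x)$ for \PbC, so we must
minimize $\Lambda$. Every truthful $x$ satisfies
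\[
\Lambda(x)=\max_{\sigs}\ \max\bigl\{x(\sigs)P(\sigs),\ (1-x(\sigs))Q(\sigs)\bigr\}.
\]
Here ``$\leq$'' holds because $\ell_1\leq P$, $\ell_2\leq Q$, and at each profile one of
$\ell_1,\ell_2$ is zero. For ``$\geq$'', if $\sigt\succeq\sigs$ then
$x(\sigs)\ell_1(\sigt)\leq x(\sigt)\ell_1(\sigt)\leq\Lambda(x)$, and if
$\sigt\preceq\sigs$ then
$(1-x(\sigs))\ell_2(\sigt)\leq(1-x(\sigt))\ell_2(\sigt)\leq\Lambda(x)$. At every profile,
the two stated rules minimize $\max\{xP,(1-x)Q\}$ over $x\in[0,1]$ and over
$x\in\{0,1\}$ respectively. They are therefore optimal.
\end{proof}

\thmtwo*
\begin{proof}
By Lemma~\ref{lem:closed} it suffices to compute $Q$ and, symmetrically, $P$. Take the
profiles $\sigt$ in nonincreasing order of $\ell_2$. If $\sigt$ is unvisited, search the
graph from $\sigt$ through unvisited profiles, and set $Q:=\ell_2(\sigt)$ at each profile
reached. Between searches the visited set is closed under arcs. So each profile is
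labeled by the first $\sigt$ that has a path to it, as required.

We never list the arcs. Sort each line with fixed $s_2$ by decreasing $v_1$, and each
line with fixed $s_1$ by increasing $v_2$. The out-neighbors of a profile form a prefix
of each of its two lists. To explore them, remove whatever remains of these prefixes,
and visit the removed profiles that are still unvisited. Each profile is removed at most
twice. Including the sorting, we make $O(k^2\log k)$ comparisons and $O(k^2)$ arithmetic
operations.

The numbers compared, $v_i(\sigs)$ and $\rho_i(\sigs)$, are fractions $z$ with
denominators at most $2^{2b}$. We can thus compare them in $O(b)$ time through
precomputed keys $\lfloor 2^{4b}z\rfloor$. An arithmetic operation on $O(b)$-bit integers
takes $O(b\log 2b)$ time \cite{HH21}. The total is $O(k^2b\log(2kb))=O(N\log N)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
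\section{Hardness and Lower Bounds}\label{sec:lower}

\subsection{NP-Hardness}

We reduce from the following NP-complete problem \cite{Lov73}, also known as set
splitting with sets of size at most three \cite[Problem SP4]{GJ79}.

\begin{definition}[Hypergraph 2-coloring]
Given a list of \emph{edges} $(p,q,r)\in[m]^3$, decide whether some coloring
$\chi:[m]\to\{-1,+1\}$ of the vertices leaves no edge monochromatic.
\end{definition}

\thmhard*
\begin{proof}
Let $k:=3m$. Each vertex $p$ has a low, a middle and a high signal,
\[
L_p:=p,\qquad M_p:=m+p,\qquad H_p:=2m+p.
\]
A profile is \emph{marked} if $(s_1,s_2,s_3)$ is of one of two kinds.
\begin{itemize}
\item A \emph{vertex triple} is any of the six orderings of $(L_p,M_p,H_p)$ for a vertex
$p$. The \emph{acceptable} agents are the two among $1,2,3$ who do not hold $H_p$.
\item An \emph{edge triple} is $(M_p,M_q,M_r)$ for an edge $(p,q,r)$. The acceptable
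agents are $1$, $2$ and $3$.
\end{itemize}
At unmarked profiles every agent is acceptable. Fix an integer $B>\beta$ and set
\[
v_i(\sigs):=B^{\,2h(\sigs)+\ind{i\text{ is acceptable at }\sigs}},
\qquad\text{where}\quad
h(\sigs):=\begin{cases}
s_1+\dots+s_n&\text{if }n\geq4,\\
\ind{\sigs\text{ is unmarked}}&\text{if }n=3.
\end{cases}
\]
This table is computable in polynomial time, and for $n\geq4$ it is strictly increasing
in every signal. A deterministic rule has ratio $1$ if its winners are always acceptable,
and ratio $B$ otherwise. It remains to show that the hypergraph is 2-colorable if and
only if $R_D^*=1$. Arithmetic on the agents $1,2,3$ is modulo $3$.

\medskip\noindent\textbf{From a coloring to a rule.}
Extend a valid coloring to signals by $\chi(H_p):=\chi(p)$ and
$\chi(L_p)=\chi(M_p):=-\chi(p)$, treating vertices and signals as distinct objects. Each
agent $i\in\{1,2,3\}$ votes for agent $i+\chi(s_i)$. An agent with two votes is
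\emph{elected} and wins. If no one is elected, agent $n$ wins by default.

Agent $i$ is elected exactly when $\chi(s_{i-1})=+1$ and $\chi(s_{i+1})=-1$. Such an $i$
exists whenever the three colors are not all equal, hence at every marked profile. At a
vertex triple she is not the holder of $H_p$, because $\chi(L_p)=\chi(M_p)$. So the winner
is always acceptable.

The rule satisfies \eqref{eq:mono}. An elected agent stays elected when her own signal
changes. For $n\geq4$, the default winner's signal is ignored too. For $n=3$, a win by
default occurs only at an unmarked profile, where the winner's value $B^3$ is already the
largest possible.

\medskip\noindent\textbf{From a rule to a coloring.}
Take a deterministic truthful rule of ratio $1$. Fix $s_j=1$ for all $j\geq 4$, and
identify profiles with triples. Since $h$ increases in the situation below,
\eqref{eq:mono} gives:
\begin{itemize}
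\item[$(\ast)$] If the winner at a marked triple raises her signal and reaches an
unmarked triple, she still wins.
\end{itemize}
We apply this only to reach triples with a high signal and no low signal, which are
unmarked.

Consider a vertex triple in which agent $i$ holds $H_p$. Its winner is $i+1$ or $i-1$;
call it \emph{clockwise} if the winner is $i+1$. Suppose it is clockwise, and exchange the
signals of $i$ and $i+1$. Agent $i$ cannot win the new triple, since otherwise, by
$(\ast)$, both $i$ and $i+1$ would win when both hold $H_p$. Agent $i+1$ now holds $H_p$,
so the winner is $i+2$, and the new triple is clockwise too. Repeating the exchange runs
through all six triples of $p$:
\[
HLM\to LHM\to LMH\to HML\to MHL\to MLH\to HLM.
\]
So either all six are clockwise, and we set $\chi(p):=+1$, or none is, and we set
$\chi(p):=-1$.

Now consider an edge triple $(M_p,M_q,M_r)$. Rotating the names of the three agents if
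needed, assume that agent $1$ wins there. By $(\ast)$, she also wins at $(H_q,M_q,M_r)$
and at $(H_r,M_q,M_r)$. Applying $(\ast)$ twice more,
\begin{align*}
&\text{agent $3$ cannot win at }(H_q,M_q,L_q),\text{ as }L_q<M_r,&&\text{so }\chi(q)=+1;\\
&\text{agent $2$ cannot win at }(H_r,L_r,M_r),\text{ as }L_r<M_q,&&\text{so }\chi(r)=-1.
\end{align*}
Hence no edge is monochromatic.
\end{proof}

\subsection{Submodular Values}

Increasing values are SOS if the gain from raising one signal does not grow when the
other signals are raised. Decreasing costs are SOS if the same holds for the drop in
cost. The SOS corollary of \cite{LMX26} also follows from our reduction, using their idea
of a concave quadratic scale.

\begin{corollary}
With four agents, deciding whether $R_D^*=1$ is NP-hard even for strictly increasing SOS
values, and for strictly decreasing SOS costs.
\end{corollary}
\begin{proof}
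For $n=4$, the equivalence proved above uses only that the values are strictly increasing
and that the acceptable agents are those of highest value. Take
$v_i(\sigs):=d(9k-d)+\ind{i\text{ is acceptable at }\sigs}$, where $d:=s_1+\dots+s_4$.
Raising one signal by $1$ from a total $d<4k$ adds between $9k-2d-2>0$ and $9k-2d$ to
$v_i$. Thus $v_i$ is strictly increasing, and each gain at total $d$ is at least each gain
at a larger total. Summing over unit steps gives SOS. For chores, use the costs
$21k^2-v_i(\sigs)>0$, which have the same optimal agents and impose the same constraints
\eqref{eq:mono}.
\end{proof}

\end{document}
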